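\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ct}{\mathcal{C}_{tem}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{The Critical H\"older Exponent for Pathwise Uniqueness of the Stochastic
Heat Equation with Spatially Inhomogeneous White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

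\begin{document}
\maketitle

\paragraph{Abstract.}
We consider the stochastic heat equation on the line with multiplicative white
noise based on a Frostman measure $\mu$. For every such measure we identify a
critical H\"older exponent $\gamma_c(\mu)$ for the noise coefficient: pathwise
uniqueness holds above it and can fail below it. We also prove an integral test
of Yamada--Watanabe type. If $\mu$ is Ahlfors regular of dimension $\eta$, it
follows that pathwise uniqueness holds for all $\gamma$-H\"older coefficients if
and only if $\gamma\ge 1-\frac{\eta}{2(\eta+1)}$. This adds the endpoint to a
theorem of Neuman and answers his question about the optimality of the exponent.

\section{Introduction and Main Results}

This paper is about uniqueness for the equation
\begin{equation}\label{SHE}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+\sigma(t,x,u(t,x))\dot W,
\qquad t\ge0,\ x\in\re .
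\end{equation}
The noise $W$ is an $(\mathcal F_t)$-white noise based on $\mu(dx)dt$, defined on
a filtered probability space satisfying the usual conditions. Thus
$W_t(\phi)=\int_0^t\int\phi(y)W(ds,dy)$, $\phi\in L^2(\mu)$, are
$(\mathcal F_t)$-Brownian motions with covariations $t\int\phi\psi\,d\mu$.
Stochastic integrals are taken in the sense of Walsh \cite{Walsh}. When
$\sigma=\sqrt u$, the equation describes super-Brownian motion with catalyst
$\mu$ (see \cite{Z05}).

Write $B(x,r)=(x-r,x+r)$. Throughout, $\mu$ is a nonzero Borel measure such that,
for some $\eta\in(0,1]$,
\begin{equation}\label{frost}
\mu(B(x,r))\le C r^{\eta},\qquad x\in\re,\ 0<r\le1 .
\end{equation}
Lebesgue measure, which gives homogeneous white noise, is the basic example with
$\eta=1$.

For Lipschitz $\sigma$, pathwise uniqueness is classical in the homogeneous case
\cite{Walsh,Shiga} and is due to Z\"ahle \cite{Z04} in the inhomogeneous case.
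H\"older coefficients were treated in \cite{MPS,RS} for colored noise and in
\cite{MP,MMP,LXY,Neu} for white noise. We fix our terminology before describing
the last four papers.

\paragraph{Notation.}
$\Ct$ is the space of continuous $f:\re\to\re$ for which all the norms
$\sup_x|f(x)|e^{-\lambda|x|}$, $\lambda>0$, are finite, with the topology they
generate. We put $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$ and $G_t(x)=0$ for
$t\le0$. The heat semigroup is written $G_tf$, with $G_0f=f$, and
$\la f,g\ra=\int fg\,dx$. For an interval $J$, $|J|$ is its length and $3J$ is the
concentric interval of length $3|J|$.

\begin{definition}
A solution of (\ref{SHE}) with deterministic initial condition $u_0\in\Ct$ is an
adapted process $u$ with paths in $\mathcal C(\re_+,\Ct)$ such that, for each
$(t,x)$,
\[
u(t,x)=G_tu_0(x)+\int_0^t\!\!\int G_{t-s}(x-y)\sigma(s,y,u(s,y))W(ds,dy)
\quad\text{a.s.}
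\]
Pathwise uniqueness means that two solutions with the same noise and the same
initial condition are indistinguishable.
\end{definition}

\paragraph{Convention.}
The letters $C,c$ denote positive constants which may differ between
occurrences. We say in each proof which parameters they must not depend on.

\medskip
We always assume that $\sigma$ is Borel and that
\begin{equation}\label{grow}
|\sigma(t,x,u)|\le C_T(1+|u|),\qquad t\le T,\ x,u\in\re .
\end{equation}
A \emph{modulus} is a continuous, concave, nondecreasing function $\rho$ on
$[0,\infty)$ which vanishes exactly at $0$. We say that $\sigma$ has modulus $\rho$
if for every $K$
\begin{equation}\label{modu}
|\sigma(t,x,u)-\sigma(t,x,u')|\le C_K\,\rho(|u-u'|)
\quad\text{whenever } t,|x|,|u|,|u'|\le K .
\end{equation}
If $\rho(a)=a^\gamma$ with $\gamma\in(0,1]$, we call $\sigma$ $\gamma$-H\"older.

For homogeneous noise, Mytnik and Perkins \cite{MP} proved pathwise uniqueness
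when $\gamma>3/4$. Mueller, Mytnik and Perkins \cite{MMP} showed that it fails for
$\sigma=|u|^\gamma$ when $\gamma<3/4$, and recently Li, Xiong and Yang \cite{LXY}
proved uniqueness at $\gamma=3/4$. Neuman \cite{Neu} considered, for
$\eta\in(0,1)$, the class $M_f^\eta(\re)$ of finite measures which have bounded
$\eta'$-potential for every $\eta'<\eta$ and whose carrying dimension (the least
Hausdorff dimension of a Borel set of full measure) is $\eta$. For these he proved
pathwise uniqueness when
\[
\gamma>\gamma_\eta:=1-\frac{\eta}{2(\eta+1)} .
\]
He noted that without the assumption on the carrying dimension his proof needs
$\gamma>1-\eta/4$, and he posed the optimality of $\gamma_\eta$ as an open problem.
All these uniqueness theorems restrict the growth of the H\"older constant, which
(\ref{modu}) does not.

We show that the true threshold is determined by the following sums. Sums of this
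type were introduced in multifractal analysis by Olsen \cite{Olsen}.

\begin{definition}
For $q\ge1$ and $N\in\mathbb N$ let
\[
\HH_N^q(\mu)=\inf\sum_i\frac{\mu(3J_i)^q}{|J_i|},
\]
where the infimum is over finite covers of $[-N,N]$ by closed intervals with
$0<|J_i|\le1$. Set
\[
q_c(\mu)=\inf\{q\ge1:\HH^q_N(\mu)=0\text{ for all }N\},\qquad
\gamma_c(\mu)=1-\frac1{2q_c(\mu)} .
\]
\end{definition}

The masses $\mu(3J_i)$ are bounded, so $\HH_N^q(\mu)=0$ for all $N$ and all
$q>q_c(\mu)$. A partition into intervals of equal length $r$ has sum at most
$C_Nr^{\eta(q-1)-1}$, so $q_c\le1+1/\eta$. On the other hand, a minimal cover has
total length at most $4N+4$, and the Cauchy--Schwarz inequality gives
$\HH_N^2(\mu)\ge\mu([-N,N])^2/(4N+4)$. Therefore
\begin{equation}\label{range}
3/4\le\gamma_c(\mu)\le\gamma_\eta .
\end{equation}
Here is our main result.

\begin{theorem}\label{main}
Let $\mu\neq0$ satisfy (\ref{frost}) for some $\eta\in(0,1]$.
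\begin{itemize}
\item[\bf(a)] If $\sigma$ satisfies (\ref{grow}) and is $\gamma$-H\"older with
$\gamma>\gamma_c(\mu)$, then pathwise uniqueness holds for (\ref{SHE}).
\item[\bf(b)] If $1/2\le\gamma<\gamma_c(\mu)$, $\sigma=|u|^\gamma$ and $u_0=0$,
then on some filtered probability space (\ref{SHE}) has a solution with
$P(u\not\equiv0)>0$. Since $0$ is also a solution, both pathwise uniqueness and
uniqueness in law fail.
\end{itemize}
\end{theorem}

Our second result reaches the exponent $\gamma_\eta$ and goes somewhat below it.

\begin{theorem}\label{test}
Let $\mu$ satisfy (\ref{frost}). Suppose that $\sigma$ satisfies (\ref{grow}) and
has a modulus $\rho$ with
\begin{equation}\label{YW}
\int_0^1\Big(\frac{a}{\rho(a)}\Big)^{2/\eta}\frac{da}{\rho(a)^2}=\infty .
\end{equation}
Then pathwise uniqueness holds for (\ref{SHE}).
\end{theorem}

Condition (\ref{YW}) holds for $\rho(a)=a^{\gamma_\eta}$, and also if
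$\rho(a)=a^{\gamma_\eta}(\log\frac1a)^{1-\gamma_\eta}$ near $0$. It is the
counterpart of the condition $\int_0\rho^{-2}=\infty$ of Yamada and Watanabe
\cite{YW}. For homogeneous noise it reads $\int_0a^2\rho(a)^{-4}da=\infty$ and
admits $a^{3/4}(\log\frac1a)^{1/4}$, which is not covered by \cite{LXY}.

\begin{corollary}\label{ahl}
Suppose that $\mu$ is Ahlfors regular of dimension $\eta\in(0,1]$, that is,
(\ref{frost}) holds and $\mu(B(x,r))\ge cr^\eta$ for $x\in\supp\mu$ and $r\le1$.
Then pathwise uniqueness holds for every $\gamma$-H\"older $\sigma$ satisfying
(\ref{grow}) if and only if $\gamma\ge\gamma_\eta$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{test}. If $J$ meets $\supp\mu$, then
$\mu(3J)^{1+1/\eta}/|J|\ge c\mu(J)$. Hence $q_c=1+1/\eta$ and
$\gamma_c=\gamma_\eta$. For $\gamma<\gamma_\eta$, apply Theorem \ref{main}(b) to
the $\gamma$-H\"older coefficient $|u|^{\gamma\vee\frac12}$.
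\end{proof}

\begin{remark}
A bounded $\eta'$-potential implies (\ref{frost}) with exponent $\eta'$. So by
(\ref{range}), Theorem \ref{main}(a) contains the main theorem of \cite{Neu}, and
the assumption on the carrying dimension is not needed. Compactly supported Ahlfors
regular measures of dimension $\eta<1$ lie in $M^\eta_f(\re)$, so $\gamma_\eta$
cannot be lowered for this class as a whole.

For particular members of the class it can be lowered all the way to $3/4$. Let
$S\subset\mathbb N$ have lower density $\eta$ and upper density $1$, and let $\mu$
be the law of $\sum_{j\in S}\xi_j2^{-j}$, where the $\xi_j$ are independent fair
bits. A dyadic interval of length $2^{-k}$ has mass $0$ or $2^{-S_k}$, where
$S_k=\#(S\cap[1,k])$. Hence $\mu\in M_f^\eta(\re)$. The sum over these intervals is
at most $C2^{k-(q-1)S_k}$, so $q_c=2$.
\end{remark}

\begin{remark}
Let $\mu$ be a self-similar measure with strong separation, with at least two
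maps, ratios $r_i$ and weights $p_i>0$. Then $q_c$ is the root of
\[
\sum_i p_i^q/r_i=1 .
\]
This is the familiar computation of \cite{CM,Olsen}. Covering each cylinder of
generation $k$ by boundedly many intervals of comparable, sufficiently small length
gives a sum at most $C(\sum_ip_i^q/r_i)^k$, and the rest of $[-N,N]$ can be covered
at no cost. At the root, the self-similar measure $\nu$ with weights $p_i^q/r_i$
satisfies $\nu(J)\le C\mu(3J)^q/|J|$, so $\HH_N^q(\mu)>0$ for large $N$.
\end{remark}

We do not decide the case $\gamma=\gamma_c(\mu)$ for a general measure, and we do
not claim that (\ref{YW}) is necessary.

Let us indicate the methods and their origin. The uniqueness proofs rest on an idea
of Li, Xiong and Yang \cite{LXY}: compare the difference of two solutions with a
process whose noise has been truncated to a linear one, and use an $L^1$ estimate
that does not depend on the truncation level. Our Lemma \ref{kato} is a local
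version of their Proposition 2.1 for general $\mu$. They restart the comparison on
a uniform time grid. We use instead a nonlinear correction which acts continuously
in time. For Theorem \ref{main}(a) it acts on a length scale that varies from point
to point, and for Theorem \ref{test} it is controlled by an energy identity.

For nonuniqueness we follow the scheme of Mueller, Mytnik and Perkins \cite{MMP}.
From there we take the two annihilating populations with immigration, their
decomposition into clusters, and the picture of clusters that grow inside
parabolas. Their proof uses compact support estimates, which are unavailable when
the support of $\mu$ has gaps. We bound the expected annihilated mass directly,
testing only the older cluster of each pair. Growth tests at dyadic ages on the
older member of a pair also appear in Huber's proof of nonuniqueness for stochastic
Volterra equations \cite{Huber}; see also \cite{XZ} for that problem.

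Sections \ref{sec-red}--\ref{sec-kato} prove Theorems \ref{main}(a) and
\ref{test}. Sections \ref{sec-non} and \ref{sec-kill} prove Theorem \ref{main}(b).

\section{Proof of Theorems \ref{main}(a) and \ref{test}}\label{sec-red}

\paragraph{Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(P)$. Given $T>0$, let $\X$ be the space
of predictable fields $f$ on $[0,T]\times\re$ with $|f|_T<\infty$, where
\[
|f|_t=\sup_{s\le t,\ x\in\re}e^{-|x|}\|f(s,x)\|_2 .
\]
Modifications are identified. For $A,R\in\X$ put
\[
G\diamond A(t,x)=\int_0^t\!\!\int G_{t-s}(x-y)A(s,y)W(ds,dy),\qquad
G*R(t,x)=\int_0^tG_{t-s}R_s(x)\,ds .
\]
The standard properties of these operations are collected in Section
\ref{sec-heat}. The next lemma is proved in Section \ref{sec-kato}. Its point is
that $n$ does not appear in the conclusion.

\begin{lemma}\label{kato}
Let $v_t=G_tv_0+(G*R)_t+(G\diamond A)_t$, where $v_0$ is deterministic, bounded and
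Lipschitz, and $A,R\in\X$. Suppose that $|A|\le n|v|$ on $[0,T]\times O$ for an
open set $O$ and a constant $n$. Then for $t\le T$ and
$0\le\psi\in\mathcal C_c^\infty(O)$,
\[
E\la v_t^+,\psi\ra\le\la v_0^+,\psi\ra+
\int_0^tE\big[\tfrac12\la v_s^+,\psi''\ra+\la R_s^+,\psi\ra\big]ds .
\]
\end{lemma}

\begin{lemma}\label{gron}
Let $f$ be continuous on $[0,T]\times\re$ with $0\le f(t,x)\le Ce^{|x|}$, and let
$\lambda\ge0$. If
$\la f_t,\psi\ra\le\int_0^t\la f_s,\frac12\psi''+\lambda\psi\ra ds$ for all
$t\le T$ and $0\le\psi\in\mathcal C_c^\infty(\re)$, then $f=0$.
\end{lemma}
\begin{proof}
By cutting off, the inequality extends to $\psi(x)=1/\cosh 2x$. This function
satisfies $\psi''\le4\psi$, so Gronwall's lemma applies.
\end{proof}

Let $u^1,u^2$ be solutions with the same noise and initial condition, and let
$\sigma$ have modulus $\rho$. Fix $K>\sup_x|u_0(x)|e^{-|x|}$, take $T=K$, and set
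\begin{gather*}
T_K=\inf\{s:\sup_y(|u^1(s,y)|\vee|u^2(s,y)|)e^{-|y|}>K\}\wedge K,\\
D(s,y)=\big(\sigma(s,y,u^1(s,y))-\sigma(s,y,u^2(s,y))\big)\one_{\{s\le T_K\}},
\qquad u=G\diamond D .
\end{gather*}
By (\ref{grow}), $|D(s,y)|\le Ce^{|y|}$. Hence $u\in\X$, and $u$ has a continuous
version, which equals $u^1-u^2$ up to time $T_K$. Fix $N$ and let $O=(-N,N)$. By
(\ref{modu}) there is a constant $M=M(K,N)$ such that
\begin{equation}\label{Dbound}
|D|\le M(1\wedge\rho(|u|))\quad\text{on }[0,T]\times O .
\end{equation}

\begin{definition}
A pair $(w,R)\in\X^2$ is a \emph{corrector} on $O$ if, for some $n\ge1$,
\begin{equation}\label{corr}
w=G\diamond Q-G*R,\qquad\text{where }
Q=Q_n[w]:=\one_O\,\sgn(D)\,\big(|D|-n|u-w|\big)^+ .
\end{equation}
\end{definition}
The field $Q_n[w]$ is a pointwise $n$-Lipschitz function of $w$, and by
(\ref{Dbound})
\begin{equation}\label{Qbound}
|Q|\le M(1\wedge\rho(|u|))\,\one_O\,\one_{\{|u-w|\le M/n\}} .
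\end{equation}

\begin{proposition}\label{red}
Suppose that for all $K,N$ as above there is a sequence of correctors on $O$ along
which
\begin{equation}\label{H}
\int_0^T\!\!\int_OE\big(|w(t,x)|+|R(t,x)|\big)dx\,dt\longrightarrow0 .
\end{equation}
Then $u^1=u^2$ a.s.
\end{proposition}
\begin{proof}
The field $v=u-w$ equals $G*R+G\diamond(D-Q)$, and $|D-Q|=|D|\wedge n|v|$ on $O$.
Applying Lemma \ref{kato} to $v$ and to $-v$, we obtain for
$0\le\psi\in\mathcal C_c^\infty(O)$
\[
E\la|v_t|,\psi\ra\le\int_0^tE\big[\tfrac12\la|v_s|,\psi''\ra
+\la|R_s|,\psi\ra\big]ds .
\]
Let $f=E|u|$, which is continuous. Passing to a subsequence in (\ref{H}) gives
$\la f_t,\psi\ra\le\frac12\int_0^t\la f_s,\psi''\ra ds$ for almost every $t$, and
then for every $t$ by continuity. As $N$ is arbitrary, Lemma \ref{gron} gives
$f=0$. So $u^1=u^2$ up to time $T_K$, and $T_K\uparrow\infty$.
\end{proof}

Both uniqueness theorems are thus reduced to (\ref{H}), which is verified in
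Section \ref{sec-ver}.

\section{Heuristics for the Critical Exponent}

This section is informal and is not used in the proofs. Let $q=1/(2(1-\gamma))$.
Suppose that $|u|$ is of order $h$ on an interval $J$. During a time $|J|^2$, noise
of amplitude $h^\gamma$ moves $u$ by about $h^\gamma\mu(J)^{1/2}$. This is enough to
change the sign of $u$ only if $h\lesssim\mu(J)^q$.

Noise that preserves the sign creates no expected $L^1$ mass. So $J$ creates at
most $\mu(J)^q|J|$ units of mass in time $|J|^2$, and the total rate of creation is
at most $\sum_J\mu(J)^q/|J|$ for any cover. If this can be made small, then $u$
stays at zero.

If it cannot, there is a measure $\nu$ with $\nu(J)\lesssim\mu(J)^q/|J|$. Inject
particles of both signs at rate $\nu(dx)dt$. The mass $\nu(J)|J|^2$ injected near
$J$ in time $|J|^2$ gathers into clusters of mass $\mu(J)^q|J|$. For $q<q_c$ the
first quantity is much smaller than the second, so clusters are rare and seldom
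meet. The injections cancel on average, but the two populations survive.

\section{Verification of the Hypothesis of Proposition \ref{red}}\label{sec-ver}

In this section $K,N,M$ are fixed, and constants may depend on them.

\subsection{The case of Theorem \ref{main}(a)}

We may assume $\gamma<1$. Fix $q$ with $q_c(\mu)<q<1/(2(1-\gamma))$. Then $q>2$ and
$\HH_N^q(\mu)=0$. We first turn a good cover into a slowly varying length scale.

\begin{lemma}\label{scale}
For every $\eps>0$ there is a $1$-Lipschitz function $\ell:\re\to[0,2]$, strictly
positive on $[-N,N]$, such that
\[
\int_{-N}^N\frac{\mu(B(x,\ell(x)))^q}{\ell(x)^2}\,dx\le\eps .
\]
\end{lemma}
\begin{proof}
Take a finite cover of $[-N,N]$ as in the definition of $\HH_N^q$, and let $J$ be
one of its intervals. The Hardy--Littlewood maximal inequality states that, for a
finite measure $\pi$, the set of $z$ with $\pi(B(z,r))>\Lambda r$ for some $r>0$
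has Lebesgue measure at most $6\pi(\re)/\Lambda$. Hence each of the two components
of $3J\setminus J$ contains a point $z$ with
\[
\mu(3J\cap B(z,r))\le12\,r\,\mu(3J)/|J|\qquad\text{for all }r>0 .
\]
Let $O_J\supset J$ be the open interval between these two points, and let
$d_J(x)=\dist(x,O_J^c)$. If $x\in O_J$ and $z$ is the nearer endpoint, then
$B(x,d_J(x))\subset3J\cap B(z,2d_J(x))$. Therefore
\[
\int_{O_J}\frac{\mu(B(x,d_J(x)))^q}{d_J(x)^2}dx
\le C\Big(\frac{\mu(3J)}{|J|}\Big)^q\int_{O_J}d_J^{\,q-2}dx
\le C\frac{\mu(3J)^q}{|J|} .
\]
Put $\ell=\max_Jd_J$. At each $x\in[-N,N]$ we have $\ell(x)=d_J(x)>0$ for some $J$.
So the integral in the lemma is at most $C\sum_J\mu(3J)^q/|J|$, which is
arbitrarily small for a suitable cover.
\end{proof}

Since $2q<1/(1-\gamma)$, we can fix $\beta\in(0,1)$ and $k\in\mathbb N$ with
\begin{equation}\label{betak}
\beta(1+\gamma+\dots+\gamma^k)\ge2q .
\end{equation}
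Take $\ell$ from Lemma \ref{scale} and put $r(y)=\ell(y)/(2k+2)\le1$. The constants
below do not depend on $\ell$, $\eps$ or $n$.

Let $\chi\in\mathcal C_c^\infty((-1,1)^2)$ satisfy $0\le\chi\le1$ and equal $1$
near the origin. Set
\[
\Gamma_r(t,x)=G_t(x)\chi(t/r^2,x/r),\qquad
S_r=(\partial_t-\tfrac12\Delta)(G-\Gamma_r).
\]
The function $G-\Gamma_r$ is smooth and bounded on $\re^2$ and vanishes for
$t\le0$, so $G-\Gamma_r=G*S_r$. By scaling, $|S_r|\le Cr^{-3}$. Both $\Gamma_r$ and
$S_r$ vanish unless $0\le t\le r^2$ and $|x|<r$.

As $0\le\Gamma_r\le G$, Remark \ref{picard} gives a solution $w\in\X$ of
\[
w(t,x)=\int_0^t\!\!\int_O\Gamma_{r(y)}(t-s,x-y)Q(s,y)W(ds,dy),\qquad Q=Q_n[w].
\]
Define
\[
R(t,x)=\int_0^t\!\!\int_OS_{r(y)}(t-s,x-y)Q(s,y)W(ds,dy).
\]
Since $r$ is bounded below on $O$, we have $R\in\X$. The stochastic Fubini theorem
shows that $(w,R)$ is a corrector.

Fix $x_0\in O$ and let $r_0=r(x_0)$. Put $I_0=\{x_0\}$ and $I_j=B(x_0,2jr_0)$ for
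$1\le j\le k+1$, so that $I_{k+1}=B(x_0,\ell(x_0))$. Let $m=\mu(I_{k+1})$, and note
that $m\le C$. We claim that
\begin{equation}\label{nest}
0\le j\le k,\quad x\in I_j,\quad|x-y|<r(y)\quad\Longrightarrow\quad y\in I_{j+1}.
\end{equation}
Indeed, the Lipschitz property gives $r(y)\le r_0+(2kr_0+r(y))/(2k+2)$, and hence
$r(y)\le2r_0$.

Let $b_j=\sup\{EQ(s,y)^2:s\le T,\ y\in I_j\}$. By the It\^o isometry, (\ref{nest})
and Lemma \ref{heat}(c),
\begin{equation}\label{wj}
Ew(t,x)^2\le Cm^\beta b_{j+1},\qquad t\le T,\ x\in I_j,\ 0\le j\le k .
\end{equation}
By (\ref{Qbound}), $|Q|\le M(|w|+M/n)^\gamma$. Jensen's inequality therefore gives
\[
b_j\le C(m^\beta b_{j+1})^\gamma+Cn^{-2\gamma},\qquad1\le j\le k .
\]
Starting from $b_{k+1}\le M^2$ and iterating, we get
$b_1\le Cm^{\beta(\gamma+\dots+\gamma^k)}+Cn^{-2\gamma^k}$.

If $|x_0-y|<r(y)$, then $y\in I_1$ and $r(y)\ge r_0/2$. So the bound on $S_r$ gives
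$ER(t,x_0)^2\le Cr_0^{-4}m\,b_1$. Combining this with (\ref{wj}) for $j=0$, with
(\ref{betak}), and with $m\le C$ and $\ell\le2$, we obtain
\[
E|w(t,x_0)|+E|R(t,x_0)|\le
C\,\frac{\mu(B(x_0,\ell(x_0)))^q+n^{-\gamma^k}}{\ell(x_0)^2}.
\]
Since $\ell$ is bounded below on $O$, the integral in (\ref{H}) is at most $C\eps$
once $n$ is large. This proves (\ref{H}), and with it Theorem \ref{main}(a). \qed

\subsection{The case of Theorem \ref{test}}

Let $a,r\in(0,1]$; we shall choose $r$ in terms of $a$. Constants do not depend on
$a$ or $r$. Take $n\ge M/a$, and set
\[
\lambda=r^{-2-2\eta},\qquad g(z)=\sgn(z)(|z|-a)^+ .
\]
By Remark \ref{picard}, the system
\begin{align*}
w_1(t,x)&=\int_0^t\!\!\int(G_{t-s}-G_{t-s+r^2})(x-y)\,Q(s,y)W(ds,dy),\\
w_2(t,x)&=\int_0^t\!\!\int G_{t-s+r^2}(x-y)\,Q(s,y)W(ds,dy)-G*R(t,x),\\
R&=\lambda g(w_2),\qquad Q=Q_n[w_1+w_2],
\end{align*}
has a solution $(w_1,w_2)\in\X^2$. With $w=w_1+w_2$, the pair $(w,R)$ is a
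corrector. We estimate everything in terms of the finite quantity
\[
\mathcal E=E\int_0^T\!\!\int Q^2\,d\mu\,ds .
\]

\emph{Step 1: the rough part.} We use the It\^o isometry, Fubini's theorem and
Lemma \ref{heat}(b), applied to $\mu$ and to Lebesgue measure. They give
\begin{equation}\label{w1}
E\int_0^T\!\!\int w_1(t,x)^2\,(\mu(dx)+dx)\,dt\le Cr^\eta\mathcal E .
\end{equation}

\emph{Step 2: the smooth part.} In the weak sense,
\[
dw_2=\big(\tfrac12\Delta w_2-\lambda g(w_2)\big)dt+d\mathcal M,\qquad
\mathcal M_t=\int_0^t\!\!\int G_{r^2}(\cdot-y)Q(s,y)W(ds,dy).
\]
Since $Q$ is bounded and supported in $O$, $\mathcal M$ is a continuous square
integrable martingale with values in $H^1(\re)$. Moreover
$E\|\mathcal M_T\|_{L^2}^2=\|G_{r^2}\|^2_{L^2}\mathcal E\le\mathcal E/r$. Because
$\|g(f)\|_{H^1}\le\|f\|_{H^1}$, Picard iteration with $Q$ held fixed shows that
$\sup_{t\le T}E\|w_2(t)\|_{H^1}^2<\infty$.

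We may thus use It\^o's formula for the squared norm \cite{KR}. It states that if
$f_t=\int_0^th_sds+\mathcal M_t$, with adapted $f\in L^2(\Omega\times[0,T];H^1)$
and $h\in L^2(\Omega\times[0,T];H^{-1})$, then
$E\|f_T\|_{L^2}^2=2E\int_0^T\la f_s,h_s\ra ds+E\|\mathcal M_T\|_{L^2}^2$. Since
$zg(z)=g(z)^2+a|g(z)|$, it yields
\[
E\int_0^T\Big(\|\partial_xw_2\|_{L^2}^2+2\lambda\|g(w_2)\|_{L^2}^2
+2a\|R\|_{L^1}\Big)dt\le\frac{\mathcal E}{r}.
\]
Now $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$ and
$|\partial_xg(w_2)|\le|\partial_xw_2|$. Hence
\begin{equation}\label{w2}
E\int_0^T\|R\|_{L^1}dt\le\frac{\mathcal E}{ar},\qquad
E\int_0^T\|g(w_2)\|_{L^\infty}^2dt\le\frac{\mathcal E}{r\sqrt\lambda}
=r^\eta\mathcal E .
\end{equation}

\emph{Step 3: closing the estimate.} Define
\[
e(a)=E\int_0^T\!\!\int_O\rho(|u|)^2\one_{\{|u|\le4a\}}\,d\mu\,dt .
\]
Suppose that $Q\ne0$ and $|u|>4a$ at some point. By (\ref{Qbound}),
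$|u|\le a+|w|\le2a+|w_1|+|g(w_2)|$ there, so $|u|\le2(|w_1|+|g(w_2)|)$. Concavity
gives $\rho(|u|)\le|u|\rho(a)/a$. Thus (\ref{Qbound}), (\ref{w1}) and (\ref{w2})
imply
\[
\mathcal E\le M^2e(a)+C_1r^\eta\Big(\frac{\rho(a)}a\Big)^2\mathcal E .
\]
Choose $r=c_1(a/\rho(a))^{2/\eta}$. As $a/\rho(a)\le1/\rho(1)$, we can fix $c_1$ so
small that $r\le1$ and $C_1c_1^\eta\le1/2$. Then $\mathcal E\le2M^2e(a)$, which
tends to $0$ with $a$. Since $|w|\le a+|w_1|+|g(w_2)|$, the contribution of $w$ to
(\ref{H}) tends to $0$ as $a\downarrow0$.

\emph{Step 4: the choice of $a$.} Put $p=2/\eta$. By (\ref{w2}), it remains to
show that
\begin{equation}\label{liminf}
\liminf_{a\downarrow0}\ e(a)\rho(a)^pa^{-1-p}=0 .
\end{equation}
Fubini's theorem and concavity give
\[
\int_0^1e(a)\frac{2\rho'(a)}{\rho(a)^3}da\le
E\int_0^T\!\!\int_O\frac{\rho(|u|)^2}{\rho(|u|/4)^2}\one_{\{u\ne0\}}d\mu\,dt
\le16\,T\mu(O).
\]
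If (\ref{liminf}) were false, then for some $a_0>0$ we would have
\[
\infty>\int_0^{a_0}a^{1+p}\frac{\rho'(a)}{\rho(a)^{3+p}}da
=\frac{1+p}{2+p}\int_0^{a_0}s^p\big(\rho(s)^{-2-p}-\rho(a_0)^{-2-p}\big)ds .
\]
This contradicts (\ref{YW}). So (\ref{H}) holds, and Theorem \ref{test} is proved.
\qed

\section{Integral Bounds for the Heat Kernel}\label{sec-heat}

Bounds of the following kind are standard; compare \cite{Z04,Neu}.

\begin{lemma}\label{heat}
Assume (\ref{frost}). Let $T>0$, $\beta\in(0,1)$, $t,t'\in[0,T]$ and $x,x'\in\re$,
and suppose that $d:=|t-t'|^{1/2}+|x-x'|\le1$. There is a constant $C$, depending
only on $T$, $\beta$ and the constants in (\ref{frost}), such that:
\begin{itemize}
\item[\bf(a)] $\int e^{2|x-y|}G_t(x-y)^2\mu(dy)\le Ct^{\eta/2-1}$ if $t>0$;
\item[\bf(b)] $\int_0^T\int e^{2|x-y|}\big(G_{t-s}(x-y)-G_{t'-s}(x'-y)\big)^2
\mu(dy)ds\le Cd^{\,\eta}$;
\item[\bf(c)] $\int_0^1\int_IG_s(x-y)^2\mu(dy)ds\le C\mu(I)^\beta$ for every
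interval $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Cutting the line into intervals of length $\sqrt t$ shows that, for each $c>0$,
\begin{equation}\label{gauss}
\int e^{2|x-y|-c(x-y)^2/t}\mu(dy)\le Ct^{\eta/2}.
\end{equation}
This gives (a). In (b) we may take $t\le t'$. On $s\ge t-d^2$, estimate the two
kernels separately by (a), which contributes $Cd^\eta$. If $\tau=t-s>d^2$, the mean
value theorem bounds the difference of the kernels by
$Cd\,\tau^{-1}e^{-c(x-y)^2/\tau}$. By (\ref{gauss}) this range contributes at most
$Cd^2\int_{d^2}^\infty\tau^{\eta/2-2}d\tau\le Cd^\eta$. In (c), the inner integral
is at most
$Cs^{-1}(\mu(I)\wedge s^{\eta/2})\le C\mu(I)^\beta s^{-1+\eta(1-\beta)/2}$.
\end{proof}

\begin{remark}\label{picard}
By (a), $G\diamond$ maps $\X$ into itself, as does $G*$. The maps
$f\mapsto G\diamond F(f)$ and $f\mapsto G*F(f)$, for a predictable pointwise
Lipschitz function $F$, satisfy
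\begin{equation}\label{contr}
|\mathcal Tf-\mathcal Tf'|_t^2\le C\int_0^t(t-s)^{\eta/2-1}|f-f'|_s^2\,ds .
\end{equation}
The same is true with the kernels of Section \ref{sec-ver} in place of $G$. A map
$\mathcal T:\X\to\X$ satisfying (\ref{contr}) is a contraction for the equivalent
norm $\sup_te^{-\Lambda t}|f|_t$ when $\Lambda$ is large. It therefore has a unique
fixed point. This applies equally to finite systems and, by the
Burkholder--Davis--Gundy inequality, to the norms $\sup_{s\le t,x}\|f(s,x)\|_p$
with $p\ge2$.

By (b), the increments of $G\diamond A$ have $L^p(P)$ norm at most
$Ce^{|x|}d^{\eta/2}$ if $\|A(s,y)\|_p\le Ce^{|y|}$. The weight can be dropped from
both bounds. When this holds for all $p$, Kolmogorov's criterion provides a
continuous version.
\end{remark}

\section{Proof of Lemma \ref{kato}}\label{sec-kato}

We smooth the noise, as in \cite{Shiga,LXY}. Write $A=\theta v+A'$, where
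\[
\theta=(A/v)\one_O\one_{\{v\neq0\}},\qquad A'=A\one_{O^c},
\]
so that $|\theta|\le n$. Fix a smooth probability density $\varphi$ supported in
$[-1,1]$, and let $\varphi_\kappa=\kappa^{-1}\varphi(\cdot/\kappa)$ for
$\kappa\le1$. For $f\in\X$ define
\[
\mathcal T_\kappa f(t,x)=\int_0^t\!\!\int\Big[\int\varphi_\kappa(h)G_{t-s}(x-y-h)
\big(\theta(s,y)f(s,y+h)+A'(s,y)\big)dh\Big]W(ds,dy).
\]
By Jensen's inequality and Lemma \ref{heat}(a), $\mathcal T_\kappa$ satisfies
(\ref{contr}) uniformly in $\kappa$. So the equation
$v^\kappa=Gv_0+G*R+\mathcal T_\kappa v^\kappa$ has a solution in $\X$, and
\[
|v^\kappa-v|_T\le C|\mathcal T_\kappa v-G\diamond A|_T .
\]
The integrand of $\mathcal T_\kappa v-G\diamond A$ is the
$\varphi_\kappa(h)dh$-average of
\[
\big(G_{t-s}(x-y-h)-G_{t-s}(x-y)\big)A(s,y)
+G_{t-s}(x-y-h)\theta(s,y)\big(v(s,y+h)-v(s,y)\big).
\]
The equation for $v$ gives $\|v(s,y+h)-v(s,y)\|_2\le Ce^{|y|}|h|^{\eta/2}$. Parts
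(a) and (b) of Lemma \ref{heat} now yield
\begin{equation}\label{vk}
|v^\kappa-v|_T\le C\kappa^{\eta/2}.
\end{equation}

Let $\kappa+\kappa'<\dist(\supp\psi,O^c)$, and let
$z_t=\varphi_{\kappa'}\star v_t^\kappa$, where $\star$ denotes convolution in space.
By the stochastic Fubini theorem, $z_t(x)$ is a continuous semimartingale with drift
$\frac12z_t''(x)+\varphi_{\kappa'}\star R_t(x)$. For $x\in\supp\psi$ the term $A'$
does not contribute, and the quadratic variation grows at rate
\[
\int\Big[\theta(t,y)\int\varphi_{\kappa'}(x-\xi)\varphi_\kappa(\xi-y)
v^\kappa(t,\xi)d\xi\Big]^2\mu(dy)\le C_\kappa\,
\varphi_{\kappa'}\star(v_t^\kappa)^2(x).
\]
Here we used Jensen's inequality, and $C_\kappa$ does not depend on $\kappa'$.

Let $\phi_j\in\mathcal C^2(\re)$ vanish on $(-\infty,0]$, with $\phi_j''$ supported
in $[0,1/j]$, $0\le\phi_j''\le2j$ and $\int\phi_j''=1$. Apply It\^o's formula to
$\phi_j(z_t(x))$, take expectations and integrate against $\psi$. Since
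$0\le\phi_j'\le1$ and $\phi_j'(z)z''\le(\phi_j(z))''$, we obtain
\begin{multline*}
E\la\phi_j(z_t),\psi\ra\le\la z_0^+,\psi\ra+\int_0^tE\Big[
\tfrac12\la\phi_j(z_s),\psi''\ra+\la\varphi_{\kappa'}\star R_s^+,\psi\ra\\
+C_\kappa\la\phi_j''(z_s)\,\varphi_{\kappa'}\star(v_s^\kappa)^2,\psi\ra\Big]ds .
\end{multline*}
Let $\kappa'\downarrow0$. The mollified fields converge locally in
$L^1(P\otimes ds\otimes dx)$, and $\phi_j''$ is bounded and continuous. So the last
integrand becomes $C_\kappa\phi_j''(v^\kappa)(v^\kappa)^2\psi\le2C_\kappa\psi/j$.
Next let $j\to\infty$, so that $\phi_j(\xi)\to\xi^+$ uniformly. This proves the
inequality of the lemma for $v^\kappa$, and (\ref{vk}) transfers it to $v$. \qed

\section{Proof of Theorem \ref{main}(b)}\label{sec-non}

From now on $1/2\le\gamma<\gamma_c(\mu)$ and $q=1/(2(1-\gamma))$, so that
$1\le q<q_c(\mu)$. We begin with a version of Frostman's lemma.

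\begin{lemma}\label{nu}
There are $\alpha\in(0,1]$ and a probability measure $\nu$, carried by a closed
interval of length one, such that
\begin{equation}\label{nub}
\nu(B(x,r/3))\le Cr^{\alpha-1}\mu(B(x,r))^q,\qquad x\in\re,\ 0<r\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Take $q'\in(q,q_c)$. For a closed dyadic interval $J$ with $|J|\le1$, let $h(J)$ be
the infimum of $\sum\mu(3J_i)^{q'}/|J_i|$ over finite subdivisions of $J$ into
dyadic intervals. Then $h(J)\le\mu(3J)^{q'}/|J|$, and $h(J)$ is at most the sum of
$h$ over the two halves of $J$. Since $\HH_N^{q'}(\mu)>0$ for some $N$, there is a
unit interval $J_0$ with $h(J_0)>0$.

Give $J_0$ the mass $h(J_0)$, and repeatedly divide the mass of an interval between
its halves in proportion to their values of $h$. By induction each $J$ receives at
most $h(J)$. This defines a measure on nested sequences of dyadic intervals. Let
$\nu$ be its normalized image in $J_0$.

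Choose a dyadic length in $(r/6,r/3]$. At most six closed dyadic intervals $J$ of
this length meet $B(x,r/3)$, and each has $3J\subset B(x,r)$. Hence
$\nu(B(x,r/3))\le Cr^{-1}\mu(B(x,r))^{q'}$. By (\ref{frost}), this gives
(\ref{nub}) with $\alpha=1\wedge\eta(q'-q)$.
\end{proof}

After a translation we may assume that $\nu$ is carried by $[0,1]$.

\paragraph{The approximating system.}
Let $\eps<t_0\le1$ be powers of $1/4$, and set
\[
L=t_0/(2\eps),\qquad\lambda=1/\eps,\qquad s_i=i\eps\quad(1\le i\le L).
\]
Constants below depend neither on $\eps$ nor on $t_0$. Let $x_i$ have law $\nu$ and
let $e_i$ be uniform on $\{-1,1\}$, all independent and $\mathcal F_0$-measurable.
We write $P_0,E_0$ for conditioning on these variables. Let $W^1,\dots,W^L$ be
independent white noises based on $\mu(dx)dt$, and write $\diamond_i$ for
convolution against $W^i$. With $\varphi_\kappa$ as in Section \ref{sec-kato}, put
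\[
\psi_i=\varphi_{\eps^{3/4}}(\cdot-x_i),\qquad
H^i_t=\eps\,\one_{\{t\ge s_i\}}G_{t-s_i}\psi_i .
\]
Since $H_t^i\le C(\eps^{1/4}\wedge\eps(t-s_i)^{-1/2})$ for $t\ge s_i$, we have
\begin{equation}\label{Hb}
\sum_iH^i\le C,\qquad\sum_i(H^i)^2\le C\eps^{1/4}.
\end{equation}

For $y\in[0,\infty)^L$ let $U=\sum_{e_j=1}y^j$ and $V=\sum_{e_j=-1}y^j$, and define
\[
\sigma^i(y)^2=y^i\Big(\sum_{j:\,e_j=e_i}y^j\Big)^{2\gamma-1},\qquad
k^{ij}(y)=\lambda\one_{\{e_i\ne e_j\}}\frac{y^iy^j}{U\vee V},\qquad
k^i=\sum_jk^{ij},
\]
with $\sigma^i\ge0$ and $k^{ij}(0)=0$. Extend these functions to $\re^L$ by taking
positive parts of the coordinates. The $k^{ij}$ are Lipschitz and symmetric in
$i,j$. On $[0,\infty)^L$,
\begin{gather}
k^i\le\lambda y^i,\qquad\sum_{e_i=1}k^i=\sum_{e_i=-1}k^i=\lambda(U\wedge V),
\label{kprop}\\
(\sigma^i)^2\ge(y^i)^{2\gamma},\qquad\sum_i(\sigma^i)^2=U^{2\gamma}+V^{2\gamma}.
\label{sprop}
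\end{gather}
Let $\tilde\sigma^i(y)=\inf_{z\in\re^L}(\sigma^i(z)+n|y-z|)$. This function is
$n$-Lipschitz, satisfies $0\le\tilde\sigma^i\le\sigma^i\wedge n(y^i)^+$, and
converges locally uniformly to $\sigma^i$ as $n\to\infty$. As $\gamma<1$, we can
fix $n=n(\eps,L)$ such that, for every choice of signs and every $y$,
\begin{equation}\label{serr}
0\le\sum_i\big(\sigma^i(y)^2-\tilde\sigma^i(y)^2\big)\le\eps^2(1+|y|^2).
\end{equation}

Let $Y=(Y^1,\dots,Y^L)$ solve the Lipschitz system
\begin{equation}\label{sys}
Y^i=H^i-G*k^i(Y)+G\diamond_i\tilde\sigma^i(Y),\qquad1\le i\le L .
\end{equation}
By Remark \ref{picard} the solution exists for all times, and its moments are
bounded on each strip $[0,T]\times\re$. The \emph{cluster} $Y^i$ vanishes before
$s_i$, equals $\eps\psi_i$ at $s_i$, and is continuous afterwards.

The clusters are nonnegative. Indeed, under $P_0$ and from time $s_i$ on, the field
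$v=-e^{\lambda t}Y^i$ satisfies the hypotheses of Lemma \ref{kato} with $O=\re$. Its
initial value is nonpositive, and its drift is
$R=e^{\lambda t}(k^i(Y)-\lambda Y^i)\le\lambda v^+$. So Lemma \ref{gron} gives
$E_0v^+=0$.

From here on $U,V,k^{ij},k^i,\tilde\sigma^i$ are evaluated at $Y(t,x)$. Dropping
the killing in (\ref{sys}) gives $E_0Y^i\le H^i$. In the same way, (\ref{Hb}),
(\ref{sprop}), the Burkholder--Davis--Gundy inequality and Lemma \ref{heat}(a) show
that the finite number $S=\sup_{t\le T,x}(E_0(U+V)^p)^{1/p}$ satisfies
$S\le C+C_{p,T}S^\gamma$. Thus, for all $p\ge2$ and $T$,
\begin{equation}\label{mom}
E_0Y^i\le H^i,\qquad\sup_{t\le T,\,x\in\re}E_0(U+V)^p\le C_{p,T}.
\end{equation}

Let $X_t^i=\la Y_t^i,1\ra$ be the mass of cluster $i$, and let
$K_t^i=\int_0^t\la k_s^i,1\ra ds$ be the mass it has lost. By (\ref{mom}) and
interpolation, $E_0(Y^i)^2$ has Gaussian decay in space. Hence the weak form of
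(\ref{sys}) holds for every $h\in\mathcal C^{1,2}$ which grows at most polynomially
together with its derivatives. For $t\ge s_i$ it reads
\begin{equation}\label{weak}
\la Y_t^i,h_t\ra+\int_{s_i}^t\la k_s^i,h_s\ra ds
=\eps\la\psi_i,h_{s_i}\ra+\int_{s_i}^t\la Y_s^i,\partial_sh_s+\tfrac12h_s''\ra ds
+M_t^i(h),
\end{equation}
where $M^i_t(h)=\int_0^t\int h\,\tilde\sigma^i\,dW^i$ is a square integrable
martingale. In particular, with $M^i=M^i(1)$,
\begin{equation}\label{mass}
X_t^i+K_t^i=\eps+M_t^i,\qquad t\ge s_i .
\end{equation}
The total injected mass is $L\eps=t_0/2$. The next proposition, proved in Section
\ref{sec-kill}, says that only a small part of it is annihilated.

\begin{proposition}\label{kill}
Let $\delta=\alpha(1-\gamma)/6$. Then
$E\sum_iK^i_{t_0}\le Ct_0^{1+\delta/2}$.
\end{proposition}

\paragraph{Proof of Theorem \ref{main}(b).}
Fix $t_0$ so small that the bound in Proposition \ref{kill} is at most $t_0/4$. By
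(\ref{mass}), $E\la U_t+V_t,1\ra\ge t_0/4$ for $t\in[t_0/2,t_0]$. By the first bound
in (\ref{mom}), there is an $N$, independent of $\eps$, such that at most $t_0/8$ of
this expected mass lies outside $[-N,N]$. Hence
\begin{equation}\label{lower}
\int_{-N}^NE(U+V)(t_0,x)\,dx\ge t_0/8 .
\end{equation}

By (\ref{kprop}) the killing cancels in $U-V$. Thus $U-V=H+Z$, where
\[
H=\sum_ie_iH^i,\qquad Z=\sum_ie_i\,G\diamond_i\tilde\sigma^i .
\]
The signs are independent, so (\ref{Hb}) gives $EH(t,x)^2\le C\eps^{1/4}$. By
(\ref{sprop}), (\ref{mom}) and Lemma \ref{heat}, for $t,t'\le T$,
\begin{equation}\label{Zinc}
\|Z(t,x)\|_p\le C_{p,T},\qquad
\|Z(t,x)-Z(t',x')\|_p\le C_{p,T}\big(|t-t'|^{1/2}+|x-x'|\big)^{\eta/2}.
\end{equation}

We next show that the two populations separate as $\eps\downarrow0$. The killing
term in the equation for $U$ is $\lambda(U\wedge V)=\lambda U-\lambda(U-V)^+$. Set
all fields equal to zero at negative times. Variation of constants gives
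\begin{align*}
U(t,x)={}&\int_0^\infty\lambda e^{-\lambda s}G_s(U-V)^+_{t-s}(x)\,ds
+\sum_{e_i=1}e^{-\lambda(t-s_i)}H^i(t,x)\\
&+\sum_{e_i=1}\int_0^t\!\!\int e^{-\lambda(t-s)}G_{t-s}(x-y)\tilde\sigma^i\,
W^i(ds,dy).
\end{align*}
By (\ref{Zinc}), the first term differs from $(U-V)^+(t,x)$ by at most
$C\eps^{1/8}+C_T\lambda^{-\eta/4}$ in $L^2(P)$. The second is at most $C\eps^{1/4}$,
because $\lambda\eps=1$. The third has $L^2(P)$ norm at most $C_T\lambda^{-\eta/4}$.
So $U\wedge V=U-(U-V)^+$ tends to $0$ in $L^2(P)$, uniformly on $[0,T]\times\re$.
Together with (\ref{sprop}), (\ref{serr}) and (\ref{mom}), this shows that
\begin{equation}\label{ident}
\sup_{t\le T,\,x\in\re}E\Big(\big|U+V-|Z|\big|
+\Big|\sum_i(\tilde\sigma^i)^2-|Z|^{2\gamma}\Big|\Big)\longrightarrow0 .
\end{equation}

By (\ref{Zinc}) and Kolmogorov's criterion, $Z$ converges in law in
$\mathcal C(\re_+\times\re)$ along a subsequence. The limit $u$ has $u_0=0$ and
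satisfies (\ref{Zinc}). As these bounds are uniform in space, $u$ has paths in
$\mathcal C(\re_+,\Ct)$. By (\ref{lower}), (\ref{ident}) and uniform integrability,
$\int_{-N}^NE|u(t_0,x)|dx\ge t_0/8$. In particular $P(u\not\equiv0)>0$.

It remains to check that $u$ is a solution. For $\phi\in\mathcal C_c^\infty(\re)$,
the process $\la Z_t,\phi\ra-\frac12\int_0^t\la Z_s,\phi''\ra ds$ is a martingale
with quadratic variation $\int_0^t\int\phi^2\sum_i(\tilde\sigma^i)^2d\mu\,ds$. By
(\ref{Zinc}) and (\ref{ident}),
\[
\mathcal N_t(\phi)=\la u_t,\phi\ra-\frac12\int_0^t\la u_s,\phi''\ra ds
\]
is a continuous martingale in the filtration of $u$, with quadratic variation
$\int_0^t\int\phi^2|u|^{2\gamma}d\mu\,ds$. So $\mathcal N$ extends to an orthogonal
martingale measure. Adjoin an independent white noise $W'$ based on $\mu(dx)dt$,
and put
\[
dW=|u|^{-\gamma}\one_{\{u\ne0\}}d\mathcal N+\one_{\{u=0\}}dW' .
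\]
By L\'evy's characterization, $W$ is a white noise based on $\mu(dx)dt$, and
$d\mathcal N=|u|^\gamma dW$. The moment bounds allow the test function
$G_{t-s+\kappa}(x-\cdot)$. Letting $\kappa\downarrow0$ and using Lemma
\ref{heat}(b), we get $u=G\diamond|u|^\gamma$. \qed

\section{Proof of Proposition \ref{kill}}\label{sec-kill}

\paragraph{Notation.}
Let $\mathcal R$ be the set of powers of $1/2$ in $[\sqrt\eps,\sqrt{t_0}]$. Note
that $\delta\le\alpha/12$, and that the radius of the support of $\psi_i$ is at most
\begin{equation}\label{width}
\eps^{3/4}\le r^{1+2\delta},\qquad r\in\mathcal R .
\end{equation}
Define
\begin{gather*}
\tau_i(m)=\inf\{t\ge s_i:X_t^i\ge m\},\qquad
m(x,r)=r^{1+\alpha/2}\mu(B(x,r^{1+2\delta}))^q,\\
F_{i,r}=\{\tau_i(m(x_i,r))\le s_i+r^2\}.
\end{gather*}
Thus $F_{i,r}$ is the event that cluster $i$ reaches mass $m(x_i,r)$ by age $r^2$.
Since $x_i\in\supp\nu$ a.s., (\ref{nub}) shows that $m(x_i,r)>0$.

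We need three estimates. The first says that clusters which fail this test carry
little mass.

\begin{lemma}\label{growth}
For $r\in\mathcal R$, \ $E_0[X^i_{s_i+r^2};F_{i,r}^c]\le C\eps r^\delta$.
\end{lemma}
\begin{proof}
Drop the index $i$ and measure time from $s_i$. Let $x=x_i$, $m=m(x,r)$ and
$I=B(x,r^{1+2\delta})$, and let $\pi$ be $\mu$ restricted to $I$ and normalized. We
may assume $m>\eps$, since otherwise $F^c_{i,r}$ is empty. Put
$\tau=\tau(m)\wedge r^2$ and $\tau^j=\tau(2^j\eps)\wedge r^2$, so that $\tau^0=0$.

By (\ref{mass}), $X$ is a nonnegative continuous supermartingale started at $\eps$.
Hence $P_0(\tau^j<r^2)\le2^{-j}$. It\^o's formula for $X^2$ gives
\[
E_0\la M\ra_{\tau^j}\le E_0\Big[X_{\tau^j}^2+2\int_0^{\tau^j}X\,dK\Big]
\le2^{j+1}\eps\,E_0[X_{\tau^j}+K_{\tau^j}]=2^{j+1}\eps^2 .
\]
By (\ref{sprop}), (\ref{serr}) and (\ref{mom}), it follows that
\[
E_0\int_0^{\tau^{j+1}}\!\!\int_IY^{2\gamma}d\mu\,ds
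\le E_0\la M\ra_{\tau^{j+1}}+C\eps^2\le C2^j\eps^2 .
\]
H\"older's inequality for the measure $P_0\otimes ds\otimes\pi$ now gives
\begin{align*}
E_0\int_{\tau^j}^{\tau^{j+1}}\!\!\int Y\,d\pi\,ds
&\le\Big(\frac{C2^j\eps^2}{\mu(I)}\Big)^{\frac1{2\gamma}}
\big(r^22^{-j}\big)^{1-\frac1{2\gamma}}\\
&\le C\eps\,(2^j\eps)^{\frac1\gamma-1}r^{2-\frac1\gamma}\mu(I)^{-\frac1{2\gamma}} .
\end{align*}
Sum this geometric series over $j\ge0$ with $2^j\eps<m$. Since
$q(\frac1\gamma-1)=\frac1{2\gamma}$ and $\frac\alpha2(\frac1\gamma-1)\ge2\delta$, we
obtain
\begin{equation}\label{occ}
E_0\int_0^\tau\!\!\int Y\,d\pi\,ds
\le C\eps\,m^{\frac1\gamma-1}r^{2-\frac1\gamma}\mu(I)^{-\frac1{2\gamma}}
\le C\eps\,r^{1+2\delta}.
\end{equation}

Let $l=r^{1+\delta}$, and for $0\le s\le r^2$ let
\[
h_s(y)=\frac1l\int|y-z|\,\pi(dz)+\frac{l}{G_1(2)}\,G_{r^2-s+l^2}(y-x).
\]
Then $h\ge0$ and $\partial_sh+\frac12h''=\pi/l$ as distributions. Since $Y$ is
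continuous, (\ref{weak}) extends to this $h$ by mollification. At $s=r^2$, the first
term of $h$ is at least $1$ for $|y-x|\ge2l$, and the second is at least $1$ for
$|y-x|\le2l$. At $s=0$, (\ref{width}) shows that
$h_0\le2r^{1+2\delta}/l+Cl/r\le Cr^\delta$ on the support of $\psi_i$. Optional
stopping and (\ref{occ}) therefore give
\[
E_0[X_{r^2};\tau(m)>r^2]\le E_0\la Y_\tau,h_\tau\ra
\le C\eps r^\delta+\frac1l\,E_0\int_0^\tau\!\!\int Y\,d\pi\,ds\le C\eps r^\delta .
\qedhere
\]
\end{proof}

The second estimate bounds the mass which a cluster loses far from its birthplace.
Let
\[
A_i=\bigcup_{r\in\mathcal R}\{(t,y):s_i\le t\le s_i+r^2,\ |y-x_i|>r^{1-\delta}\}.
\]

\begin{lemma}\label{far}
$E_0\iint_{A_i}k^i\,dy\,dt\le2\eps\sum_{r\in\mathcal R}r^{2\delta}$.
\end{lemma}
\begin{proof}
For $r\in\mathcal R$, use (\ref{weak}) on $[s_i,s_i+r^2]$ with
\[
h_t(y)=r^{2\delta-2}\big((y-x_i)^2+r^2-(t-s_i)\big).
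\]
This function is nonnegative, satisfies $\partial_th+\frac12h''=0$, and is at least
$1$ where $|y-x_i|>r^{1-\delta}$. By (\ref{width}),
$\la\psi_i,h_{s_i}\ra\le2r^{2\delta}$. Now sum over $r$.
\end{proof}

The third estimate bounds the losses of clusters born near an older cluster that
passes the test. For $j<i$ and $r\in\mathcal R$, let
\[
N_{i,j,r}=\{s_i-s_j<4r^2,\ |x_i-x_j|\le4r^{1-\delta}\}.
\]

\begin{lemma}\label{pair}
For all $j$ and all $r\in\mathcal R$, \
$\sum_{i>j}E[K_{t_0}^i;N_{i,j,r}\cap F_{j,r}]\le C\eps r^\delta$.
\end{lemma}
\begin{proof}
Let $m=m(x_j,r)$. The martingales $\eps+M^i$ and $\eps+M^j$ are nonnegative by
(\ref{mass}). They are orthogonal, because they are driven by independent noises.
Since $s_j+r^2\le2$, (\ref{mass}) also gives
\[
K_{t_0}^i\le\eps+M_2^i,\qquad m\one_{F_{j,r}}\le\eps+M^j_{\tau_j(m)\wedge2}.
\]
Hence $E_0[K^i_{t_0};F_{j,r}]\le\eps^2/m$. At most $4r^2/\eps$ indices $i>j$ satisfy
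$s_i-s_j<4r^2$. Put $a=r^{1+2\delta}$. Averaging over $x_i,x_j$ and using
(\ref{nub}), we bound the sum in the lemma by
\[
4\eps r^2\int\frac{\nu(B(x,5r^{1-\delta}))}{m(x,r)}\nu(dx)
\le C\eps\,r^{1-\alpha/2}a^{\alpha-1}
\int\frac{\nu(B(x,5r^{1-\delta}))}{\nu(B(x,a/3))}\nu(dx).
\]
Partition $\re$ into half-open intervals $J$ of length $a/3$. For $x\in J$ the
denominator is at least $\nu(J)$. So the last integral is at most the sum of the
$\nu$-masses of the $5r^{1-\delta}$-neighborhoods of these intervals. Each point
lies in at most $Cr^{1-\delta}/a=Cr^{-3\delta}$ such neighborhoods. The whole
expression is therefore at most $C\eps r^{\alpha/2-5\delta}\le C\eps r^\delta$.
\end{proof}

\paragraph{Proof of Proposition \ref{kill}.}
By the symmetry of $k^{ij}$,
\[
\sum_iK_{t_0}^i=2\sum_{j<i}\int_{s_i}^{t_0}\!\!\int k^{ij}\,dy\,dt .
\]
Fix $j<i$ and a point $(t,y)\notin A_i\cup A_j$ with $s_i\le t\le t_0$. Since
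$\eps\le t-s_j<t_0$, there is an $r$ such that $r,2r\in\mathcal R$ and
$r^2\le t-s_j<4r^2$. Both clusters have age less than $(2r)^2$ at time $t$, so $y$
is within $(2r)^{1-\delta}$ of both $x_i$ and $x_j$. Thus $N_{i,j,r}$ occurs, and
$t\ge s_j+r^2$.

If $F_{j,r}$ fails, we charge the annihilation at $(t,y)$ to cluster $j$.
Otherwise we charge it to cluster $i$. This gives
\[
\frac12\sum_iK^i_{t_0}\le\sum_i\iint_{A_i}k^i\,dy\,dt
+\sum_{j}\sum_{r\in\mathcal R}\one_{F_{j,r}^c}\big(K_2^j-K^j_{s_j+r^2}\big)
+\sum_{j<i}\sum_{r\in\mathcal R}\one_{N_{i,j,r}\cap F_{j,r}}K^i_{t_0}.
\]
Since $F_{j,r}\in\mathcal F_{s_j+r^2}$, (\ref{mass}) shows that the expectation of a
term in the middle sum is at most $E[X^j_{s_j+r^2};F^c_{j,r}]$. Lemmas \ref{far},
\ref{growth} and \ref{pair} bound the three sums in turn, and we conclude that
\[
E\sum_iK^i_{t_0}\le CL\eps\sum_{r\in\mathcal R}r^\delta\le Ct_0^{1+\delta/2}.
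\]
This is the assertion of the proposition. \qed

\end{document}
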